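\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsthm,a4wide,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}
\title[Computing Floer homology]{Computing Floer homology, and the undecidability of dynamical convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an algorithm that computes the filtered symplectic homology of a starshaped domain in $\R^{2n}$ up to action $T$, with a guaranteed error $\epsilon$ and without any non-degeneracy assumption. Its running time is polynomial in $T$, in $1/\epsilon$ and in the volume growth of the Reeb flow. Thus it is polynomial when the linearized flow grows polynomially, and its exponential rate never exceeds three times the topological entropy. The algorithm applies to the restricted three-body problem below the first critical energy. In contrast, we prove that in a fixed large dimension no algorithm decides whether a starshaped level of a polynomial Hamiltonian is dynamically convex.
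\end{abstract}

\maketitle

\section{Introduction}
Birkhoff asked in \cite{Bir15} whether the retrograde orbit of the restricted three-body problem bounds a disk-like global surface of section. The work of Hofer, Wysocki and Zehnder, \cite{HWZ98}, ties this question to dynamical convexity, a lower bound on the Conley-Zehnder indices of all periodic orbits. Joung and van Koert, \cite{JvK24}, showed how to validate such indices by computer, and they put forward two wider goals. One is to develop computational Floer homology. The other is to check dynamical convexity by a finite search for short orbits, combined with a bound on the growth of the index.

Proofs of Birkhoff's conjecture for all mass ratios have now appeared, \cite{LS26,Pre26}. In this paper we take up the two general problems.

For Floer homology, a list of orbits is not enough, because the differential counts solutions of a partial differential equation. Generating functions replace this equation by finite-dimensional topology, and Haim-Kislev and Karin, \cite{HKK22}, used them to give an algorithm that approximates the barcode of a Hamiltonian diffeomorphism of $\R^{2n}$. This is the closest earlier result. For a composition of $m$ small maps, that algorithm works with a grid whose dimension is proportional to $m$, so the exponent of $1/\epsilon$ in its cost grows with $m$, however simple the dynamics. We shall show that the exponent need not grow, and that the only exponential cost comes from the dynamics itself.

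To state the results, fix $n$ and a finite coefficient field. We write points of $\R^{2n}$ as $z=(q,p)$, with Hamilton's equations $\dot q=\partial_pH$, $\dot p=-\partial_qH$ and action $\int p\cdot dq-H\,dt$. A smooth function $h$ with support in $(-1,1)^{2n}$ and $\Vert D^2h\Vert\leq 1/2$ generates a {\bf step} $\psi(q,p)=(Q,P)$ by
\begin{equation}\label{eq:step}
Q=q+\partial_ph(Q,p),\qquad P=p-\partial_qh(Q,p).
\end{equation}
After rescaling, every compactly supported Hamiltonian diffeomorphism $\phi$ is a composition of steps. Its Floer homology $HF^{(a,b]}(\phi)$ is defined for each {\bf window} $(a,b]$, by which we mean that $0\notin[a,b]$ and that $a,b$ are not actions of fixed points. A {\bf Floer barcode} of $\phi$ is the barcode of a filtered complex whose homology in every window is naturally $HF^{(a,b]}(\phi)$. All nonzero endpoints, and all bars whose closure misses $0$, are determined by $\phi$. Distances between barcodes are bottleneck distances, taken degree by degree.

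\begin{theorem}\label{thm:floer}
Let $\phi=\psi_m\circ\dots\circ\psi_1$ be a composition of steps, and put
$$
V=1+\max_{i\leq k}\int_{[-1,1]^{2n}}\Vert\Lambda^nD(\psi_k\circ\dots\circ\psi_i)\Vert\,dq\,dp .
$$
There is an algorithm which, given $\epsilon\in(0,1)$ and approximate values of the generating functions on a grid in $\R^{2n}$, returns a barcode within distance $\epsilon$ of a Floer barcode of $\phi$ that does not depend on $\epsilon$. It uses at most $C(m/\epsilon)^cV^6$ operations. The mesh of the grid and the accuracy of the values need not be finer than $C^{-1}(\epsilon/m)^c$. The constants $c,C$ depend only on $n$.
\end{theorem}

The algorithm does not need to know $V$, and it never locates a periodic orbit.

Now let $W=\{r\leq1\}$ be a starshaped domain, where $r$ is homogeneous of degree two, and smooth and positive away from $0$. The flow $\phi_r^t$ of $r$ restricts to the Reeb flow on $\Sigma=\partial W$. Let $\mathcal B_T(W)$ be the barcode of the positive symplectic homology of $W$, cut off at action $T$; see Section~\ref{sec:floer}. We measure volume growth by
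$$
V_W(T)=\max_{0\leq t\leq T}\int_\Sigma\Vert\Lambda^*D(\phi_r^t|_\Sigma)\Vert\,d\mathrm{vol},
$$
where $\Lambda^*$ denotes the full exterior algebra. Call $W$ {\bf explicit} if $r$ and its first two derivatives can be evaluated on the unit sphere to accuracy $\delta$ in time polynomial in $1/\delta$.

\begin{theorem}\label{thm:domain}
For every explicit starshaped domain $W$ there is an algorithm which, given $T\geq1$ and $\epsilon\in(0,1)$, computes $\mathcal B_T(W)$ to within distance $\epsilon$ in time
$$
C\,(T/\epsilon)^c\,V_W(T/2)^6\ \leq\ \epsilon^{-c}\,e^{(3h_{top}+o(1))T}.
$$
Here $c,C$ depend only on $W$, and $h_{top}$ is the topological entropy of the Reeb flow.
\end{theorem}

The Levi-Civita components of the planar restricted three-body problem are starshaped below the first critical energy, \cite{AFvKP12,JvK24}. They are given by an algebraic equation, so the theorem applies to them for all rational parameters in that range.

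\begin{remark}
An exponential cost cannot be avoided if the bars are to be listed. For $n=2$, the exponential growth rate in $T$ of the number of bars longer than $\epsilon$ tends to $h_{top}$ as $\epsilon\to0$; see \cite{FLS23} and the survey \cite{CGGM26}. In this dimension the rate in Theorem~\ref{thm:domain} is therefore optimal up to the factor $3$.
\end{remark}

The second problem has a negative answer. Recall that $\Sigma\subset\R^{2n}$ is {\bf dynamically convex} if every periodic orbit satisfies $\mu_-\geq n+1$, where $\mu_-$ is the lower semicontinuous extension of the Conley-Zehnder index.

\begin{theorem}\label{thm:undecidable}
There are an integer $n$, a compact convex set $\Omega\subset\R^{2n}$, and a computable sequence of polynomials $H_1,H_2,\dots$ of bounded degree with coefficients in $\Q(\sqrt[3]2)$, such that
\begin{enumerate}
\item each $\Sigma_e=H_e^{-1}(1)\cap\Omega$ is a smooth, closed, starshaped hypersurface;
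\item no algorithm decides, given $e$, whether $\Sigma_e$ is dynamically convex.
\end{enumerate}
\end{theorem}

The dimension here is large, and we do not know whether dynamical convexity is decidable in $\R^4$. The exponent $c$ in the first two theorems is also large, and we have not implemented the algorithm.

The algorithm starts from Chaperon's discrete action, \cite{Cha84}. We cut time into dyadic blocks and attach to each block a complex that remembers the boundary conditions. After gluing two blocks, we cancel the short bars of all boundary value problems at once. Alternating gluing with cancellation is the idea of Bar-Natan's algorithm for Khovanov homology, \cite{BN07}. In our setting each cancellation distorts the action, and the distortion has to be controlled. The number of surviving bars is bounded by a Crofton argument like the one of \c{C}ineli, Ginzburg and G\"urel, \cite{CGG24}. Related approximations by finitely many fibers appear, at the level of categories, in \cite{ABC26,GVZ26}.

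Section~\ref{sec:prelims} collects the background and introduces labelled complexes. Section~\ref{sec:proofs} contains the proofs. The comparison of our finite model with Floer homology is in the appendix.

\section{Preliminaries}\label{sec:prelims}

\subsection{Floer homology and the discrete action}\label{sec:floer}
Let $h_j$ generate $\psi_j$. By inserting identity maps we arrange that $h_1=0$ and $m=2^d\geq2$. For $z_j=(q_j,p_j)$ with $j\in\Z/m\Z$, the {\bf discrete action} is
$$
\mathcal A(z_1,\dots,z_m)=\sum_j\big(p_j\cdot(q_j-q_{j-1})-h_j(q_j,p_j)\big).
$$
Its critical points are the solutions of $\psi_j(q_{j-1},p_j)=(q_j,p_{j+1})$. They correspond to fixed points of $\phi$, and the critical values are their actions. We write $S^t=\{S\leq t\}$ for the sublevel sets of a function $S$, and we use the following result.

\begin{theorem}[Viterbo \cite{Vit96}, Milinkovi\'c-Oh \cite{MO97}]\label{thm:gf}
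Let $S:S^{2n}\times\R^N\to\R$ generate the compactified graph of $\phi$, with critical values equal to the actions. Suppose that, outside a compact subset of $\R^{2n}\times\R^N$, the function $S$ is a non-degenerate quadratic form of index $\iota$ on $\R^N$. Then
$HF_*^{(a,b]}(\phi)\cong H_{*+\iota+n}(S^b,S^a)$, naturally in the window.
\end{theorem}

Following \cite{Tra94,BPS03}, for $0<a<b$ we define $SH^{(a,b]}(W)$ as the inverse limit of the groups $HF^{(a,b]}$ of Hamiltonians supported in the interior of $W$, as they decrease to $-\infty$. We take $a,b$ outside the set of Reeb periods, which is closed and nowhere dense. Fix $a_0\in(0,1)$ below all Reeb periods. Then $\mathcal B_T(W)$ is the barcode of $t\mapsto SH^{(a_0,t]}(W)$, with every bar intersected with $(0,T]$.

We shall use two facts about barcodes. First, $\delta$-interleaved persistence modules have barcodes at distance at most $\delta$, \cite{CSGO16}. In particular, the bars of one that are longer than $2\delta$ inject into the bars of the other. Second, a filtered complex with $N$ generators can be brought to normal form in $O(N^3)$ operations by a filtration-preserving change of basis, \cite{ZC05}. The normal form has one pair $\partial y=x$ for each finite bar, possibly of length zero, and one unpaired cycle for each infinite bar.

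\subsection{Labelled complexes}
Let $\mathcal L$ be a finite partially ordered set. Consider finite-dimensional graded vector spaces with a basis, in which each basis element $v$ has a {\bf level} $\ell(v)\in\R$ and a {\bf label} $\lambda(v)\in\mathcal L$. A linear map has {\bf shift} $\delta$ if
$$
\ell(v')\leq\ell(v)+\delta\quad\text{and}\quad\lambda(v')\leq\lambda(v)
$$
whenever $v'$ occurs in the image of $v$.

\begin{definition}
A {\bf labelled complex} is such a space $C$ with a differential of shift $0$. A {\bf $\delta$-equivalence} between two labelled complexes consists of chain maps of shift $\delta$ in both directions, whose compositions are homotopic to the identities by homotopies of shift $2\delta$. The {\bf diagonal part} $C[\lambda]$ is the filtered complex spanned by the basis elements of label $\lambda$, with the label-preserving part of the differential.
\end{definition}

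\begin{lemma}\label{lemma:formal}
\begin{enumerate}
\item The composition, and the tensor product, of a $\delta$-equivalence and a $\delta'$-equivalence is a $(\delta+\delta')$-equivalence. In a tensor product, levels add and labels are pairs.
\item A $\delta$-equivalence remains one if we add a nondecreasing function of the label to all levels, or if we apply an order-preserving map to all labels.
\item If $C,C'$ are $\delta$-equivalent, then the barcodes of $C[\lambda]$ and $C'[\lambda]$ are at distance at most $\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $f,g,\Theta$ and $f',g',\Theta'$ be the maps and one of the homotopies. For (1), use the homotopies $\Theta+g\Theta'f$ and $\Theta\otimes1+gf\otimes\Theta'$, and their analogues in the other direction. Statement (2) holds because no matrix entry increases the label. For (3), passing to label-preserving parts respects composition, so it gives a $\delta$-interleaving.
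\end{proof}

\subsection{Indices on toric hypersurfaces}
Suppose that $H$ depends only on the actions $I_j=\pi(q_j^2+p_j^2)$ of the $n$ coordinate planes. Its flow turns the $j$-th plane with frequency $\partial H/\partial I_j$. For an orbit of period $T$, put $v_j=T\,\partial H/\partial I_j$. Then $v_j$ is an integer whenever $I_j>0$. The next estimate is standard; compare \cite[Section 2]{GH18}.

\begin{lemma}\label{lemma:toric}
If the orbit lies on a starshaped level and has exactly $s$ nonzero actions, then
$$
\mu^*\leq\mu_-\leq\mu^*+2(s-1),\qquad\text{where }\ \mu^*=1+\sum_{j=1}^n(2\lceil v_j\rceil-1).
$$
\end{lemma}
\begin{proof}
In a plane with $I_j=0$, the linearized flow is a rotation by $v_j$ turns, whose lower index is $2\lceil v_j\rceil-1$. In the other planes use action-angle coordinates. Comparing this frame with the constant frame contributes $2v_j$ for each plane. In the action-angle frame, the transverse linearized flow is a path of shears in dimension $2(s-1)$, so its lower index lies between $-(s-1)$ and $s-1$.
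\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{A model on a cube}
We first replace $\mathcal A$ by a function on a product of cubes, while keeping the property that only neighbouring variables interact. Let $g:\R\to\R$ be the even $C^2$-function that vanishes on $[-2,2]$ and satisfies $g''(t)=8\min(t-2,1)$ for $t\geq2$. It is convex, and $g'(t)=8t-20>2t$ for $t\geq4$. For a vector $q$, write $g(q)$ for the sum of $g$ over its coordinates. Put
$$
G(q,p)=g(q)-g(p),\qquad F=\mathcal A+\sum_jG(z_j).
$$
Let $X=[-4,4]^{2nm}$, and let $Y$ be the union of the faces on which some $p$-coordinate equals $\pm4$.

On a face of $[-s,s]^{2nm}$ with $s\geq4$, the normal derivative of $\mathcal A$ is at most $2s$ in absolute value, so the term $G$ determines the sign. Hence
\begin{equation}\label{eq:faces}
-\nabla F\text{ points strictly inward across the $q$-faces and strictly outward across the $p$-faces.}
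\end{equation}

\begin{proposition}\label{prop:model}
The barcode of $t\mapsto H_{*+nm}((F^t\cap X)\cup Y,Y)$ is a Floer barcode of $\phi$.
\end{proposition}

This is the barcode that we approximate. The proposition is proved in the appendix.

Let $\Psi_j$ be the map defined by \eqref{eq:step} with $h=h_j-G$. The bound on $D^2h_j$ allows us to solve these equations uniquely in both directions, so $\Psi_j$ is a $C^1$-diffeomorphism. It agrees with $\psi_j$ on $E=[-2,2]^{2n}$, so it preserves $E$ and its complement. If $(Q,p)$ is in the support of $h_j$, then $(q,p)\in E$, because $|\nabla h_j|\leq1/2$. On the complement of $E$ we therefore have
\begin{equation}\label{eq:outside}
Q=q+\nabla g(p),\qquad P=p+\nabla g(Q).
\end{equation}

\subsection{Boundary value problems}
The function $F$ is a sum of {\bf site terms} $f_j(z_j)=p_j\cdot q_j-h_j(z_j)+G(z_j)$ and {\bf link terms} $-p_{j+1}\cdot q_j$. For a block $I=\{i,\dots,k\}$, put
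$$
F_I=\sum_{j=i}^kf_j(z_j)-\sum_{j=i}^{k-1}p_{j+1}\cdot q_j .
$$
The block interacts with the other variables only through $p_i$ and $q_k$. For $x,y\in[-4,4]^n$, let $F_I^{x,y}$ be the restriction of $F_I$ to $p_i=x$, $q_k=y$. Let $\beta_I(x,y)$ be the number of bars of this function on the cube of the remaining variables, relative to its $p$-faces.

\begin{lemma}\label{lemma:crofton}
There is a measurable function $\nu_I$ on $[-4,4]^{2n}$ with $\beta_I\leq\nu_I$ almost everywhere and $\int\nu_I\leq2\cdot8^{2n}+V$.
\end{lemma}
\begin{proof}
Let $Q(q,x)$ be the position component of $\Psi_k\circ\dots\circ\Psi_i(q,x)$, and let $\nu_I(x,y)$ be the number of solutions $q$ of $Q(q,x)=y$. These solutions correspond to the critical points of $F_I^{x,y}$ on the whole Euclidean space. A critical point is non-degenerate exactly when $\partial Q/\partial q$ is invertible. By Sard's theorem, $F_I^{x,y}$ is Morse for almost all $(x,y)$.

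Property \eqref{eq:faces} holds for $F_I^{x,y}$ as well. Its negative gradient flow, stopped on the $p$-faces, shows that the relative sublevel homology changes only at interior critical points, each of which attaches one cell. Thus $\beta_I\leq\nu_I$ almost everywhere.

By the area formula, the solutions with $(q,x)\in E$ contribute at most
$$
\int_E|\det\partial Q/\partial q|\leq4^{2n}+V
$$
to the integral. The other solutions follow \eqref{eq:outside} at every step. In that recursion the $n$ coordinates decouple. Since $g'$ is nondecreasing, each final position coordinate is a strictly increasing function of the initial one. So there is at most one such solution for each $(x,y)$.
\end{proof}

\subsection{Pruning}
The next lemma cancels the short bars of all diagonal parts simultaneously. Its error depends on the height of the poset, and not on the number of labels or generators.

\begin{lemma}\label{lemma:prune}
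Suppose that $\mathcal L$ has a strictly increasing function $\lambda\mapsto|\lambda|\in\{0,\dots,2n\}$. Let $C$ be a labelled complex with $N$ generators, and let $\eta>0$. In $O(N^3)$ operations one can construct a labelled complex $C'$ which is $(2n+1)\eta$-equivalent to $C$, and whose number of generators is at most twice the total number of bars longer than $\eta$ in the complexes $C[\lambda]$.
\end{lemma}
\begin{proof}
Write $\partial=\partial_0+\partial_1$, where $\partial_0$ preserves labels and $\partial_1$ strictly lowers them. Bring each $C[\lambda]$ to normal form. Split $C=C'\oplus C''$, where $C''$ is spanned by the pairs $\partial_0y=x$ with $\ell(y)-\ell(x)\leq\eta$, and $C'$ by the other basis elements. Let $\iota$ and $\pi$ be the inclusion of $C'$ and the projection to it. Set $\Theta x=y$ for the pairs in $C''$, and let $\Theta$ vanish on all other basis elements. Then
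$$
1-\iota\pi=\partial_0\Theta+\Theta\partial_0,\qquad\Theta^2=0,\quad\Theta\iota=0,\quad\pi\Theta=0 .
$$
The operators $\Theta\partial_1$ and $\partial_1\Theta$ lower $|\lambda|$, so their $(2n+1)$-st powers vanish. Define
\begin{align*}
\iota'&=(1+\Theta\partial_1)^{-1}\iota,&\pi'&=\pi(1+\partial_1\Theta)^{-1},\\
\partial'&=\pi\partial_0\iota+\pi\partial_1\iota',&\Theta'&=\Theta(1+\partial_1\Theta)^{-1}.
\end{align*}
The homological perturbation lemma, \cite{Cra04}, states that $\partial'$ is a differential on $C'$, that $\iota'$ and $\pi'$ are chain maps, and that $\pi'\iota'=1$ and $1-\iota'\pi'=\partial\Theta'+\Theta'\partial$. Computing these maps takes a bounded number of matrix products.

The differential $\partial'$ may raise $\ell$. To repair this, use the new level
$$
\ell'(v)=\ell(v)+\eta\,|\lambda(v)| .
$$
With respect to $\ell'$, the map $\partial_1$ has shift $-\eta$ and $\Theta$ has shift $\eta$. Hence $\partial',\iota',\pi'$ have shift $0$, and $\Theta'$ has shift $\eta$. So $(C',\partial',\ell')$ is a labelled complex, $\eta$-equivalent to $(C,\partial,\ell')$. The identity is a $2n\eta$-equivalence between the latter and $(C,\partial,\ell)$.
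\end{proof}

\subsection{The algorithm}
\begin{proof}[Proof of Theorem~\ref{thm:floer}]
Recall that $m=2^d$. We may take $\epsilon$ to be a power of $1/2$. Put
$$
e_k=(8n+6)^{k-d}\epsilon,\qquad\delta=e_0=\epsilon\,m^{-\log_2(8n+6)}.
$$
The site and link terms have Lipschitz constants on $[-4,4]^{2n}$ that depend only on $n$. Choose a cubical grid on $[-4,4]^n$ with $0$ as a vertex and with mesh $\rho$ comparable to $\delta$, such that each term varies by at most $\delta/4$ on each product of two closed cells. Evaluate the terms at the vertices to accuracy $\delta/4$. Give each term, on a product of two cells, the largest of its vertex values. This number is nondecreasing for the face order. It is within $\delta/2$ of the true term on every closed cell that contains the given product.

\emph{The full complexes.} Let $\mathcal L$ consist of the pairs $(\sigma,\tau)$ of cells of $[-4,4]^n$ with $\sigma$ not contained in the boundary. Order it by the face relation, and put $|(\sigma,\tau)|=\dim\sigma+\dim\tau$. For a block $I$, let $C_I$ be the cellular complex of $[-4,4]^{2n|I|}$ relative to its $p$-faces. The level of a cell is the sum of the values given to the terms of $F_I$. Its label consists of its first $p$-factor and its last $q$-factor.

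For labelled complexes $C,C'$ over $\mathcal L$, define $C*C'$ as follows. Form $C\otimes C'$, with labels $(\sigma,\tau,\sigma',\tau')$. Add the value of the link term on $\tau\times\sigma'$ to the level, and keep only $(\sigma,\tau')$ as the label. For consecutive blocks we have $C_I*C_J=C_{I\cup J}$.

Suppose that $|I|=2^k$, and that $(x,y)$ lies in a closed top-dimensional cell containing $\sigma\times\tau$. Up to signs and a shift of degree, $C_I[\sigma,\tau]$ is the relative cellular complex of the domain of $F_I^{x,y}$. The level of each cell is within $2^k\delta$ of all values of $F_I^{x,y}$ on it. The sublevel sets of the two filtrations are thus nested after a shift by $2^k\delta$, and so
\begin{equation}\label{eq:fiber}
\text{the barcodes of $C_I[\sigma,\tau]$ and $F_I^{x,y}$ are at distance at most $2^k\delta$.}
\end{equation}

\emph{The recursion.} We construct a complex $P_I$ for each dyadic block of length at most $m/2$.
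\begin{itemize}
\item If $|I|=1$, put $P_I=C_I$.
\item If $I,J$ are the halves of a dyadic block of length $2^{k+1}$, obtain $P_{I\cup J}$ by applying Lemma~\ref{lemma:prune} to $P_I*P_J$ with $\eta=4e_k$.
\item Finally, let $I,J$ be the halves of $\{1,\dots,m\}$. Form $P_I*P_J$, add the last link term $-p_1\cdot q_m$ to the levels, and forget the labels. Return the barcode of this complex, with degrees lowered by $nm$.
\end{itemize}

\emph{The error.} We claim that $P_I$ is $(e_k-2^k\delta)$-equivalent to $C_I$ when $|I|=2^k$. This holds for $k=0$. If it holds for $k$, then by Lemma~\ref{lemma:formal}
\begin{equation}\label{eq:glued}
P_I*P_J\text{ is $(2e_k-2^{k+1}\delta)$-equivalent to }C_{I\cup J}.
\end{equation}
Pruning adds $4(2n+1)e_k$, for a total of $e_{k+1}-2^{k+1}\delta$. This proves the claim. The final complex is therefore $(2e_{d-1}-m\delta)$-equivalent to the cellular complex of $(X,Y)$, whose levels are within $m\delta$ of $F$. So the output is within $2e_{d-1}\leq\epsilon$ of the barcode of Proposition~\ref{prop:model}.

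\emph{The size.} For each label $\lambda$, choose a top-dimensional cell $\Delta_\lambda$ of $[-4,4]^{2n}$ containing it. By \eqref{eq:fiber} and \eqref{eq:glued}, the barcode of $(P_I*P_J)[\lambda]$ is within $2e_k$ of that of $F_{I\cup J}^{x,y}$, for every $(x,y)\in\Delta_\lambda$. Its number of bars longer than $4e_k$ is therefore at most $\beta_{I\cup J}(x,y)$ for all these $(x,y)$, and hence at most $\rho^{-2n}\int_{\Delta_\lambda}\nu_{I\cup J}$. A cell has $3^{2n}$ faces. Summing over $\lambda$ and using Lemma~\ref{lemma:crofton}, we find that $P_{I\cup J}$ has at most
$$
N=2\,(3/\rho)^{2n}\,(2\cdot8^{2n}+V)
$$
generators. The same bound holds for blocks of length one.

Each of the $m-1$ gluings produces at most $N^2$ generators and costs $O(N^6)$ operations. The levels can be stored as rational numbers with a common denominator, using $O(\log(m/\epsilon))$ digits. As $1/\rho$ is polynomial in $m/\epsilon$, the theorem follows.
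\end{proof}

Note that the proof uses the integrals defining $V$ only for blocks of length at most $m/2$.

\begin{remark}
The same computation treats symmetric orbits. Before the last link is added, the diagonal part with label $(\{0\},\{0\})$ approximates the barcode of $F^{0,0}_{\{1,\dots,m\}}$. The critical points of this function are the trajectories from $\{p=0\}$ to $\{q=0\}$. After a linear symplectic change of coordinates, these two planes are the fixed loci of the two anti-symplectic involutions of the Levi-Civita Hamiltonian.
\end{remark}

\subsection{Starshaped domains}
\begin{proof}[Proof of Theorem~\ref{thm:domain}]
Rescale so that $W\subset(-1,1)^{2n}$. We may assume $\epsilon<a_0/10$, and it suffices to reach the error $3\epsilon$. Fix a standard smooth function $\chi$ that is $0$ on $(-\infty,1/2]$, strictly increasing on $[1/2,1]$, and $1$ afterwards. For $\eta<1/2$, define $f$ by
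$$
f'(s)=\chi(s/\eta)\,\chi((1-s)/\eta),\qquad f(1)=0 .
$$
We consider $H=T'f(r)$, with $T'=T+2$ and $\eta=\epsilon/T'$.

The orbits of $H$ in $\{r\leq1-\eta\}$ have action at least $T'(1-2\eta)>T+1$. The other nonconstant orbits correspond to Reeb orbits of period $\tau=T'f'(r)$, and their action is $A(\tau)=\tau r-T'f(r)$. We have $A(0)=0$ and $A'(\tau)=r\in[1-\eta,1]$.

Let $0<a<b<T+1$ be numbers that are not Reeb periods. Increase $T'$ to infinity and decrease $\eta$ to zero. This is a decreasing cofinal family of Hamiltonians, along which no action meets $A(a)$ or $A(b)$. So the homology in the window $(A(a),A(b)]$ does not change. Since $A$ tends to the identity, the window can eventually be replaced by $(a,b]$, and from then on the monotone continuation maps are isomorphisms. For our original $H$ we obtain natural isomorphisms
$$
HF^{(A(a),A(b)]}(\phi_H^1)\cong SH^{(a,b]}(W),\qquad\text{with }\ |A(\tau)-\tau|\leq\epsilon .
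$$

Apply Theorem~\ref{thm:floer} to $\phi_H^1$ and delete the output bars of length at most $2\epsilon$. The result is within $2\epsilon$ of the Floer barcode. All nonzero actions exceed $a_0/2$, so the bars born at $0$ correspond to the remaining output bars that start below $a_0/4$. To pass to positive action, delete such a bar if it is infinite. If it ends at $b$, replace it by $[b,\infty)$ in the next degree. Cutting off at $T$ gives $\mathcal B_T(W)$ to within $3\epsilon$.

It remains to estimate the cost. The $C^2$-norm of $f(r)$ is $O(1/\eta)$, so its flow is a step for times up to a constant multiple of $\eta$. We can therefore use the identity followed by $m-1$ equal steps, where $m=O(T^2/\epsilon)$ is a power of two. To evaluate the generating function, solve \eqref{eq:step} by contraction and integrate the action over one step. Euler's method does this in time polynomial in $1/\eta$ and the inverse accuracy.

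The time-$t$ map of $f(r)$ is $z\mapsto\phi_r^{tf'(r(z))}(z)$, and its derivative is
$$
D\phi_r^{tf'(r)}\circ\big(1+tf''(r)\,X_r\otimes dr\big).
$$
The second factor has norm $O(1+t/\eta)$. For fixed $s$, the derivative $D\phi_r^s$ is homogeneous of degree zero. It preserves the radial vector field and the tangent spaces of the levels of $r$. Integration in polar coordinates now bounds the integral for a block of length at most $m/2$ by $C(T/\eta)^nV_W(T/2+2)$. Since $V_W(t+2)\leq CV_W(t)$, the first bound follows. The second follows from Kozlovski's formula, \cite{Koz98}: for a $C^\infty$-diffeomorphism of a closed manifold, the exponential growth rate of $\int\Vert\Lambda^*D\phi^k\Vert$ is the topological entropy.
\end{proof}

\subsection{Proof of undecidability}
By the solution of Hilbert's tenth problem, \cite{Mat93}, there is a computable sequence of integer polynomials of bounded degree, in a fixed number $k$ of variables, for which the existence of a zero in $\Z^k$ is undecidable. To each such polynomial $D$ we attach a toric hypersurface that is dynamically convex exactly when $D$ has no zero. The notation of this subsection is independent of that of the algorithm.

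The idea is to let the sum of the frequencies vanish at an irrational frequency vector. The nearby periodic orbits then have unbounded period and bounded index, and their winding numbers run through all of $\Z^k$.

\subsubsection{The frequency vector}
Put $\theta=\sqrt[3]2$ and $\alpha=(1,\theta^{-1},\theta^{-2})$. Let
$$
\mathcal N(m)=m_1^3+2m_2^3+4m_3^3-6m_1m_2m_3
$$
be the norm of $m_1+m_2\theta+m_3\theta^2$. It is a nonzero integer for $m\in\Z^3\setminus\{0\}$. Its two non-real linear factors vanish at $\alpha$, so
\begin{equation}\label{eq:norm}
|\mathcal N(\alpha+e)|\leq C_0|e|^2\qquad\text{for }|e|\leq1 .
\end{equation}
The unit $\beta=1+\theta+\theta^2$ has norm $1$, and its other conjugates have modulus $\beta^{-1/2}$. The coefficient vector of $\beta^l$ is therefore $\frac13\beta^l\alpha+O(\beta^{-l/2})$. Taking $T=m_1$, we obtain arbitrarily large integers $T$ and vectors $m\in\Z^3$ with
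\begin{equation}\label{eq:units}
\mathcal N(m)=1,\qquad0<|m-T\alpha|\leq C_1T^{-1/2}.
\end{equation}

\subsubsection{The Hamiltonian}
We use $n_0=k+6$ {\bf basic actions} $x_1,x_2,x_3,y,w_1,\dots,w_k,\zeta,\zeta'$. There will be $n-n_0$ further actions, whose sum is called $J$. Put
$$
L=\alpha\cdot x+y+\sum_jw_j+\zeta+\zeta',\qquad\Omega=\{L+J^2\leq2\}.
$$
All estimates below are made on $\Omega$, where every action is at most $4$. Let $S$ be the sum of the coefficients of $L$, let $c=1/(2S)$, and write $u=x-(c,c,c)$. Define
\begin{gather*}
P=L+B(y)A(x)+\frac\gamma2\sum_j(w_j-y-c)^2,\\
A=\Big(1-\frac{|u|^2}{48}\Big)^{N_1},\qquad B=-\frac{4S}N\Big(1-\big(1-\tfrac y4\big)^N\Big).
\end{gather*}
Choose $N_1$ such that $A\leq1/(4S)$ whenever some $x_i$ vanishes. Choose a rational $\gamma>0$ such that the last term of $P$, its partial derivatives and its derivative along $\sum I_j\partial_{I_j}$ are less than $1/10$ in absolute value.

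Write $\omega=\nabla P$ for the vector of frequencies and $\sigma$ for the sum of its entries. With $b=1-(1-y/4)^{N-1}$ we have $B'=-S(1-b)$, $|B|\leq8Sb/N$ and $|yB'|\leq4S/N$. Moreover,
\begin{gather*}
\omega_x=\alpha+B\nabla A,\qquad\omega_{w_j}=1+\gamma(w_j-y-c),\qquad\omega_\zeta=\omega_{\zeta'}=1,\\
\sigma=S\big(1-(1-b)A\big)+B\sum_i\partial_iA .
\end{gather*}
Since $1-(1-b)A\geq\max(b,|u|^2/48)$ and $\nabla A=O(|u|)$, for large $N$ we get
\begin{equation}\label{eq:cusp}
\sigma\geq\frac S2\max\Big(b,\frac{|u|^2}{48}\Big),\qquad|\omega_x-\alpha|\leq\frac{C_2}N\,\sigma^{3/2},
\end{equation}
where $C_2$ and an upper bound for $\sigma$ are independent of $N$. Fix $N$ so large that, in addition,
\begin{itemize}
\item $BA$, its derivative along $\sum I_j\partial_{I_j}$, and $B\nabla A$ have norm less than $1/10$;
\item $N^2\geq C_0(C_2+1)^2(2n_0)^3$.
\end{itemize}
All entries of $\omega$ then exceed $1/2$ wherever some $x_i$ vanishes.

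\begin{lemma}\label{lemma:orbits}
There is an integer $K\geq n_0$ with the following property. For all $(m,T)$ as in \eqref{eq:units} with $T$ large, there are $x$ and $y>0$ with $T\omega_x=m$ and $T\sigma=K$. These can be chosen so that $(u,y)\to0$ as $T\to\infty$.
\end{lemma}
\begin{proof}
Both $\omega_x$ and $\sigma$ depend only on $(u,y)$. There is a constant $C$ such that, near $(0,0)$ and for $y\geq0$,
$$
\sigma(u,0)\leq C|u|^2,\qquad C^{-1}\leq\partial_y\sigma\leq C,\qquad|B\nabla A|\geq C^{-1}y|u| .
$$
Also $B\nabla A$ is a nonnegative multiple of $u$. Put $e=m-T\alpha$, and take $u=se/|e|$ with $0\leq s\leq s_1=(K/2CT)^{1/2}$. For $T$ large, the equation $\sigma=K/T$ has a unique small solution $y(s)$. It is continuous in $s$, and $y(s)\geq K/(2CT)$. Along this curve $|B\nabla A|$ starts at $0$ and reaches at least $C^{-1}(K/2CT)^{3/2}$. If $K$ is large, this exceeds $C_1T^{-3/2}\geq|e|/T$. So $B\nabla A=e/T$ for some $s$.
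\end{proof}

Fix such a $K$ and put $n=2K$. Nothing so far depends on $D$. Let $D^h(a,t)=t^{\deg D}D(a/t)$, and let $\nu$ be the sum of the squares of the three polynomials
\begin{equation}\label{eq:tests}
|u|^2+\sum_j(w_j-c)^2+(\zeta-c)^2-\frac{c^2}4,\qquad K^3\mathcal N(\omega_x)-\sigma^3,\qquad D^h\big(K(\omega_w-\mathbf 1),\sigma\big),
\end{equation}
where $\mathbf 1=(1,\dots,1)$. Our Hamiltonian is
$$
H=P+J^2+\lambda J\sigma^3\nu .
$$
We take a rational $\lambda>0$ so small that the last term and its derivative along $\sum I_j\partial_{I_j}$ are less than $1/10$ in absolute value, and that its gradient in the basic actions has $\ell^1$-norm at most
\begin{equation}\label{eq:lambda}
\min\big(1/4,\ \sigma/2,\ \sigma^{3/2}/N\big).
\end{equation}
This gradient is $\lambda\sigma^2$ times a polynomial, so a suitable $\lambda$ can be computed from $D$.

\begin{proof}[Proof of Theorem~\ref{thm:undecidable}]
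The function $H$ differs from $L+J^2$ by less than $3/10$, and its derivative along $\sum I_j\partial_{I_j}$ differs from $L+2J^2$ by less than $3/10$. So each ray from the origin meets $H^{-1}(1)\cap\Omega$ exactly once, and transversely. This proves (1).

Consider an orbit of period $T$, with $v_j$ as in Lemma~\ref{lemma:toric}. All the further planes have the same frequency $2J+\lambda\sigma^3\nu\geq0$.

Suppose that some $x_i$ vanishes. Then all basic frequencies are positive. Also $\sigma>0$, and $\nu>0$ because of the first polynomial in \eqref{eq:tests}. So every $v_j$ is positive, and $\mu_-\geq n+1$.

Suppose now that all $x_i$ are positive. Then $m=T\,\partial H/\partial x$ is a nonzero integer vector. By \eqref{eq:norm}, \eqref{eq:cusp} and \eqref{eq:lambda},
$$
1\leq|\mathcal N(m)|\leq C_0(C_2+1)^2N^{-2}(T\sigma)^3 .
$$
Hence $T\sigma\geq2n_0$, and by \eqref{eq:lambda} the basic $v_j$ have sum at least $n_0$. If the further frequency is positive, Lemma~\ref{lemma:toric} again gives $\mu_-\geq n+1$.

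The remaining case is $J=\nu=0$, in which the basic frequencies are exactly $\omega$. The first polynomial in \eqref{eq:tests} vanishes, so all $w_j$ and $\zeta$ are positive. Also $y>0$, since otherwise $m=T\alpha$ would have norm zero. Finally $v_{\zeta'}=v_\zeta=T$. Thus all basic $v_j$ are integers, with sum $\kappa=T\sigma>0$, and
$$
\mu^*=2\kappa-n+1 .
$$
The second polynomial gives $\kappa^3=K^3\mathcal N(m)$, so $K$ divides $\kappa$. If $\kappa\geq2K=n$, then $\mu_-\geq n+1$. If $\kappa=K$, then the third polynomial shows that the integer vector $v_w-T\mathbf 1=K(\omega_w-\mathbf 1)/\sigma$ is a zero of $D$. So the hypersurface is dynamically convex if $D$ has no zero.

Conversely, suppose that $D(a)=0$ with $a\in\Z^k$. Take $m,T,x,y$ from Lemma~\ref{lemma:orbits} with $T$ large, and put $J=0$ and $w_j=y+c+a_j/(\gamma T)$. Choose $\zeta$ near $3c/2$ so that the first polynomial in \eqref{eq:tests} vanishes. Then solve $P=1$ for $\zeta'$. The solution is positive, because $3cS/2<1$. At this point
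$$
T\omega_x=m,\qquad T\omega_w=T\mathbf 1+a,\qquad T\omega_\zeta=T\omega_{\zeta'}=T,\qquad T\sigma=K .
$$
It follows that $T\omega_y$ is an integer too, so the orbit has period $T$. All three polynomials in \eqref{eq:tests} vanish, and so $\mu^*=2K-n+1=1$. Lemma~\ref{lemma:toric} gives $\mu_-\leq2n_0-1<n+1$, and the hypersurface is not dynamically convex. This proves (2).
\end{proof}

\section{Appendix}
Here we deform $F$ to a generating function to which Theorem~\ref{thm:gf} applies.

\begin{proof}[Proof of Proposition~\ref{prop:model}]
Fix a window $(a,b]$. Each step below can be carried out for finitely many levels at once, so the isomorphisms are natural in the window.

For $R\geq1$ and weights $w\in[0,1]^m$ with $w_1=1$, consider on $\R^{2nm}$ the function
$$
\Phi=\mathcal A+\sum_jw_jR^2G(z_j/R).
$$
For $R=1$ and all weights equal to one, this is $F$. The argument leading to \eqref{eq:outside} shows that a critical point of $\Phi$ has either all $z_j$ in $RE$ or none. In the first case it is a critical point of $\mathcal A$ with the same value. In the second case the $h_j$ play no role, and the equations read
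$$
q_j-q_{j-1}=w_jR\,\nabla g(p_j/R),\qquad p_{j+1}-p_j=w_jR\,\nabla g(q_j/R).
$$
Multiply them by $p_j$ and $q_j$ respectively, and sum. The left side telescopes to zero. Since $tg'(t)\geq0$, with strict inequality for $|t|>2$, we get $z_1\in RE$, a contradiction. Thus $a$ and $b$ are regular values of every $\Phi$.

Let $\mathcal Q=\sum p_j\cdot(q_j-q_{j-1})$. Up to a bounded term, $\nabla\Phi$ is the gradient of the quadratic form $\mathcal Q+4\sum w_j(|q_j|^2-|p_j|^2)$. For a vector in the kernel of this form, the same summation gives $w_jz_j=0$ for all $j$. Then all $z_j$ are equal, and so they vanish. The form is therefore non-degenerate, and $|\nabla\Phi|$ grows linearly. Along a compact path $\Phi_s$ in our family, the vector field $-\partial_s\Phi_s\,\nabla\Phi_s/|\nabla\Phi_s|^2$, cut off near the levels $a$ and $b$, has at most linear growth. Its flow shows that $H_*(\Phi^b,\Phi^a)$ is independent of $w$ and $R$.

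Next we compare with the cube. By \eqref{eq:faces}, the cubes $[-s,s]^{2nm}$ with $s\geq4$ are isolating blocks for $-\nabla F$. So all bounded gradient lines lie in $X$, which has exit set $Y$. As $F$ satisfies the Palais-Smale condition, the groups
$$
H_*(F^b,F^a)\qquad\text{and}\qquad H_*\big((F^b\cap X)\cup Y,(F^a\cap X)\cup Y\big)
$$
both equal the homological Conley index of the set of bounded gradient lines in $\{a<F<b\}$; see \cite{Con78,CG96}.

Finally take $w=(1,0,\dots,0)$, and use the coordinates $z_1$ and $\xi=(z_j-z_1)_{j\geq2}$. The form $\mathcal Q$ depends only on $\xi$, and is non-degenerate in $\xi$ with index $n(m-1)$. Since $h_1=0$, the function $\mathcal A$ generates the graph of $\phi$ over the base $z_1$, under the identification $(q,p,Q,P)\mapsto(q,P;P-p,q-Q)$. Replace it by
$$
S=\mathcal Q(\xi)-\chi(\xi)\sum_jh_j(z_j),
$$
where $\chi$ has compact support, equals $1$ on a very large ball, and has gradient at most $1$. Along the linear homotopy from $\mathcal A$ to $S$, the $\xi$-derivative is nonzero wherever $\chi\neq1$. So the replacement changes neither the generated Lagrangian nor $H_*(\Phi^b,\Phi^a)$.

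The function $S-\mathcal Q$ has compact support, lying over the interior of a ball $U\subset\R^{2n}$. Hence $S$ extends to $S^{2n}\times\R^{2n(m-1)}$ as in Theorem~\ref{thm:gf}. Choose $R$ with $U$ in the interior of $RE$. Then $\Phi=S$ over a neighbourhood of $U$. Over the complement of the interior of $U$, the two functions are $\mathcal Q(\xi)+R^2G(z_1/R)$ and $\mathcal Q(\xi)$. Their only critical value there is $0$, and their gradient flows preserve this region and its boundary. On both sets, the sublevel set at $b$ thus retracts to the sublevel set at $a$. By the Mayer-Vietoris sequence, $H_*(\Phi^b,\Phi^a)$ and $H_*(S^b,S^a)$ both equal the homology of the common pair over $U$. Theorem~\ref{thm:gf} completes the proof.
\end{proof}

\end{document}
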